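\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Lim}{\mathrm{Lim}}

\title{The First-Order Uniformization Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular relation between words always contains a regular function with the same domain. We ask when such a function can be defined in first-order logic. The definition may be explicit, giving each output letter in terms of the input, or implicit, giving the graph of the function. We prove that the existence of an explicit first-order uniformizer is decidable over finite words and over every ordinal $<\om^\om$. The existence of an implicit one is undecidable over finite words and over $\om$, even for relations that are themselves first-order definable.
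\end{abstract}

\section{Introduction}

Two classical theorems lie behind this article. The first says that monadic second-order logic (MSO) on words has the uniformization property: a definable relation contains a definable function with the same domain. This holds over finite words, and Lifsches and Shelah \cite{LS} showed that it holds over an ordinal $\alpha$ exactly when $\alpha<\om^\om$. The second, due to Sch\"utzenberger, McNaughton and Papert \cite{Sch,MP}, says that one can decide whether a regular language is definable in first-order logic with order (FO). Together they suggest a question. Given a regular relation, can we decide whether it has a first-order uniformizer?

The question has two readings. Let $A$ and $B$ be finite nonempty alphabets. For words $w$ over $A$ and $y$ over $B$ of equal length, let $w\otimes y$ be the corresponding word over $A\times B$. A \emph{specification} is an MSO sentence $\vp$ about such words. Its \emph{domain} is the set of $w$ such that $w\otimes y\models\vp$ for some $y$. Let $\cK$ be the class of finite words, or the class of words of a fixed ordinal length.

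\begin{definition}[Explicit uniformizer]
An \emph{FO operator} is a length-preserving map $f$ for which there are FO formulas $\chi_b(x)$, $b\in B$, such that $f(w)$ has $b$ at position $i$ iff $w\models\chi_b(i)$. It is an \emph{explicit FO uniformizer} of $\vp$ over $\cK$ if $w\otimes f(w)\models\vp$ for every $w\in\cK$ in the domain of $\vp$.
\end{definition}

\begin{definition}[Implicit uniformizer]
An FO sentence $\psi$ over $A\times B$ is an \emph{implicit FO uniformizer} of $\vp$ over $\cK$ if $\psi$ implies $\vp$ on $\cK$, and for every $w\in\cK$ in the domain of $\vp$ there is exactly one $y$ with $w\otimes y\models\psi$.
\end{definition}

The specification ``$y$ is a prefix of $0101\cdots$'' has an implicit FO uniformizer and no explicit one. The specification ``$w$ and $y$ have the same number of $1$s modulo $2$'' is uniformized, in both senses, by the identity. Its lexicographically least solution, however, computes parity. So it does not suffice to test a canonical uniformizer for definability.

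Several neighbouring problems have been solved. Filiot, Gauwin and Lhote \cite{FGL} decide whether a \emph{given} rational function is first-order definable. Henckell's theorem on aperiodic pointlike sets \cite{Hen}, and its treatment by Place and Zeitoun \cite{PZ}, decide whether two regular languages can be separated in FO. This is the case of the explicit problem in which only the first output letter matters. Separation was extended to $\om$-words in \cite{PZ} and to countable ordinals in \cite{CGM}. Implicit uniformizers were studied by Lhote, Michielini and Skrzypczak. They showed that no pseudovariety smaller than the class of all regular languages uniformizes its own relations \cite{LMS19}, and that the existence of an implicit uniformizer in the two-variable fragment of FO is decidable \cite{LMS24}. To our knowledge, both problems were open for full FO, already over finite words.

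We settle both.

\begin{thm}[Main]\label{th:main}
Let $\cK$ be the class of finite words, or the class of words of length $\alpha$, where $0<\alpha<\om^\om$. Let $\vp$ be a specification. Then:
\begin{description}
\item[Decidability:] It is decidable whether $\vp$ has an explicit FO uniformizer over $\cK$.
\item[Synthesis algorithm:] If it has one, we can compute one.
\end{description}
\end{thm}

\begin{thm}\label{th:undec}
It is undecidable whether a given first-order specification has an implicit FO uniformizer over finite words. The same holds over $\om$.
\end{thm}

The proof of Theorem~\ref{th:main} uses the \emph{game types} that Rabinovich \cite{Rab} introduced for the Church problem over ordinals. He describes a segment of a game by the family of all sets of monadic types that a player can force on it. There are finitely many such families, and they can be composed as types are. We use these families for a different game, in which Player I commits to an FO operator and Player II then chooses the input.

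We combine this with the saturation method for FO separation \cite{Hen,PZ}, which works with single sets of types. Our outer induction is that of Wilke \cite{Wil}, in the form given to it by Place and Zeitoun \cite{PZ,PZ19}. The new ingredients are the iteration operations on game types, and the construction of an operator in the case where this induction makes no progress (Lemma~\ref{lem:perm}).

Section~\ref{sec:prel} collects the facts we need from the composition method. Section~\ref{sec:types} defines the operations on game types, and Section~\ref{sec:add} shows how to compose operators. Section~\ref{sec:sol} constructs operators for words of length at most $\om$. Section~\ref{sec:wit} shows that no operator can do better. Theorem~\ref{th:main} is proved in Section~\ref{sec:dec} and Theorem~\ref{th:undec} in Section~\ref{sec:undec}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries and Background}\label{sec:prel}

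\subsection{Notations and terminology}
A \emph{word} is a map from a countable ordinal to a finite alphabet. Words are nonempty unless we say otherwise. Formulas use the order on positions and one unary predicate for each letter. Let $K$ be a set of words. A subset of $K$ is \emph{definable} if it consists of the words in $K$ that satisfy some FO sentence. A map from $K$ to a finite set is definable if its fibres are.

\subsection{Elements of the composition method}
We use two standard facts; see \cite{BS,She,Tho}. In the first, $S$ is the set of monadic types of the quantifier depth of $\vp$ that are realized by words.

\begin{fact}[Monadic types]\label{fact:mso}
For an MSO sentence $\vp$ there are a finite set $S$, a subset $F\subseteq S$ and a map $\tp$ from words onto $S$ such that:
\begin{enumerate}
\item $w\models\vp$ iff $\tp(w)\in F$.
\item The type of the concatenation of a sequence of words, indexed by a nonzero countable ordinal, depends only on the types of these words. Hence such sequences in $S$ have a product, which is unchanged by grouping consecutive factors.
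\item $S$, $F$, the types of letters, and the operations $st$ and $s^\om=sss\cdots$ are computable from $\vp$.
\end{enumerate}
\end{fact}

Products extend elementwise to subsets of $S$. In particular, $X^\om$ is the set of products of $\om$-sequences from $X$. By Ramsey's theorem, it consists of the elements $se^\om$ where $s$ and $e$ are finite products from $X$. So it is computable.

Write $u\equiv_k v$ if $u$ and $v$ satisfy the same FO sentences of quantifier depth at most $k$. Let $M_k$ be the set of $\equiv_k$-classes of possibly empty words.

\begin{fact}[First-order types]\label{fact:fo}
The set $M_k$ is finite, and $\equiv_k$ is compatible with finite and with $\om$-concatenation. Moreover:
\begin{enumerate}
\item $m^L=m^{L+1}$ for all $m\in M_k$ and $L\ge 2^k$.
\item Whether a formula $\chi(x)$ of depth at most $k$ holds at a position depends only on the letter at that position and on the classes of the words before and after it.
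\end{enumerate}
\end{fact}

\section{Game Types}\label{sec:types}

Until the end of Section~\ref{sec:dec} we fix a specification $\vp$. We replace it by ``$\vp$ holds, or the input is outside the domain of $\vp$''. This does not change the explicit uniformizers, and it makes the domain total. Let $S$, $F$ and $\tp$ be given by Fact~\ref{fact:mso} for the new sentence. We are looking for an FO operator $f$ with $\tp(w\otimes f(w))\in F$ for all $w\in\cK$.

\begin{definition}[Game type]
A \emph{game type} is a nonempty family of nonempty subsets of $S$ that is closed under supersets.
\end{definition}

A member of a game type should be read as a set into which Player I can force the type of the outcome. Write $\up\mathcal X$ for the closure of a family $\mathcal X$ under supersets. The game type of a letter $a\in A$, and the product of game types, are
\[
C_a=\up\big\{\{\tp(a,b)\}: b\in B\big\},\qquad CD=\up\{XY: X\in C,\ Y\in D\}.
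\]
The product is associative and monotone for inclusion.

Fix $N\ge1$ such that $X^N$ and $C^N$ are idempotent for every nonempty $X\subseteq S$ and every game type $C$. Put $X^\sharp=\bigcup_{j\ge N}X^j$, and define
\[
C^\sharp=C^N\cdot\up\{X^\sharp:X\in C\}\cdot C^N,\qquad
C^\om=C^N\cdot\up\{X^\om:X\in C\}.
\]
These operations describe a long repetition of segments of type $C$. An FO operator can treat the segments near the ends individually, but it must make the same choice $X$ on all the others.

\begin{lem}\label{lem:alg}
$CC^\sharp=C^\sharp$ and $CC^\om=C^\om$. Moreover, $C^\sharp\subseteq C^j$ for every $j\ge N$.
\end{lem}
\begin{proof}
Let $D=\up\{X^\sharp:X\in C\}$. Since $X^N=X^{2N}$, we have $X^\sharp=XX^\sharp$, and so $D\subseteq CD$. Therefore
\[
C^ND\subseteq C^{N+1}D\subseteq\dots\subseteq C^{2N}D=C^ND .
\]
All these inclusions are equalities, which gives $CC^\sharp=C^\sharp$. The same argument, with $X^\om=XX^\om$, gives $CC^\om=C^\om$. Finally, for $j\ge N$ we have $X^j\subseteq X^\sharp$, so $D\subseteq C^j$ and $C^\sharp\subseteq C^{2N+j}=C^j$.
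\end{proof}

\begin{definition}[Closure]
For a set $\cA$ of game types, $\Cl(\cA)$ is the least set that contains $\cA$ and is closed under product and $\sharp$. We put
\[
\Lim(\cA)=\{CD^\om: C,D\in\Cl(\cA)\}.
\]
\end{definition}

By Lemma~\ref{lem:alg}, $D^\om\in\Lim(\cA)$ for every $D\in\Cl(\cA)$.

\section{Addition and Substitution Lemmas for Game Types}\label{sec:add}

We now use game types as letters. Let $\cA$ be a nonempty set of game types. A \emph{choice operator} is an FO operator $\sigma$ that maps a word $w=(D_i)_i$ over $\cA$ to a word $(X_i)_i$ of subsets of $S$ with $X_i\in D_i$ for all $i$. Its \emph{outcome} on $w$ is the set product $\prod_i X_i$.

As in the game on types of \cite{Rab}, Player I picks $X_i\in D_i$ and Player II picks an element of $X_i$. Here, however, Player I sees the whole word $w$ and none of the picks of Player II.

\begin{definition}[Solution]
A set $K$ of words over $\cA$ \emph{secures} a game type $D$ if for every $Z\in D$ there is a choice operator whose outcome on each $w\in K$ is contained in $Z$. A \emph{solution} on $K$ is a definable map $\tau$ from $K$ to game types such that $\tau^{-1}(D)$ secures $D$ for every $D$.
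\end{definition}

Choice operators can be defined by finitely many definable cases. So if $K$ is partitioned into finitely many definable pieces, solutions on the pieces combine into a solution on $K$. We use this without further mention.

\begin{lem}[Addition]\label{lem:add}
Let $\tau_1,\tau_2$ be solutions on $K_1,K_2$. Suppose that each $w\in K$ is split as $w=uv$ with $u\in K_1$ and $v\in K_2$, and that one FO formula defines the first position of $v$ in all $w\in K$. Then $w\mapsto\tau_1(u)\tau_2(v)$ is a solution on $K$.
\end{lem}
\begin{proof}
Relativizing quantifiers to $u$ and to $v$ shows that the pair $(\tau_1(u),\tau_2(v))$ is definable. Fix its value $(C,D)$, and let $Z\in CD$. Choose $X\in C$ and $Y\in D$ with $XY\subseteq Z$. Run the operator for $X$ on $u$ and the operator for $Y$ on $v$.
\end{proof}

\begin{lem}[Substitution]\label{lem:subst}
Let $\rho$ be a solution on $K_1$ with values in $\cB$, and let $\tau$ be a solution on a set $K_2$ of words over $\cB$. Suppose that each $w\in K$ is cut into at most $\om$ blocks $w_0,w_1,\ldots\in K_1$, and that one FO formula defines the first positions of the blocks. Let $\bar w$ be the word with letters $\rho(w_0),\rho(w_1),\ldots$, and suppose that $\bar w\in K_2$. Then $w\mapsto\tau(\bar w)$ is a solution on $K$.
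\end{lem}
\begin{proof}
An FO formula about $\bar w$ translates into one about $w$: restrict quantifiers to the first positions of blocks, and replace letter tests by the sentences defining $\rho$, relativized to a block. Thus the map is definable.

Fix a value $D$ and $Z\in D$. The operator supplied by $\tau$ chooses sets $X_i\in\rho(w_i)$ with $\prod_iX_i\subseteq Z$. On the block $w_i$, run the operator supplied by $\rho$ for the value $\rho(w_i)$ and the set $X_i$. There are finitely many such pairs, so this is an FO operator. Its outcome on $w_i$ lies in $X_i$. Hence its outcome on $w$ lies in $Z$.
\end{proof}

\section{Solutions for Words of Length at Most $\om$}\label{sec:sol}

Call $\cA$ \emph{solvable} if the finite words over $\cA$ have a solution with values in $\Cl(\cA)$, and the $\om$-words over $\cA$ have a solution with values in $\Lim(\cA)$. We show that every $\cA$ is solvable, starting with two special cases.

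\begin{lem}\label{lem:one}
A one-letter alphabet $\{C\}$ is solvable. The values on finite words can be taken among the powers of $C$ and $C^\sharp$.
\end{lem}
\begin{proof}
Give the word of length $j$ the value $C^j$ if $j<3N$, the value $C^\sharp$ if $3N\le j<\om$, and the value $C^\om$ if $j=\om$. This map is definable. In the first case, each member of $C^j$ contains a product of $j$ members of $C$, and we choose these in order.

Each $Z\in C^\sharp$ contains a set $Y_1\cdots Y_N\,X^\sharp\,Y'_1\cdots Y'_N$ with $Y_i,X,Y'_i\in C$. Choose the $Y_i$ on the first $N$ positions, the $Y'_i$ on the last $N$, and $X$ on the others. There are at least $N$ others, so the outcome lies in $Z$.

Each $Z\in C^\om$ contains a set $Y_1\cdots Y_NX^\om$ with $Y_i,X\in C$. Choose the $Y_i$ on the first $N$ positions and $X$ afterwards.
\end{proof}

\begin{lem}\label{lem:perm}
Let $\cT=\Cl(\cA)$. If $C\cT=\cT$ for every $C\in\cA$, then $\cA$ is solvable.
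\end{lem}
\begin{proof}
Let $C\in\cA$. Left multiplication by $C$ permutes the finite set $\cT$. Since $C^N$ is idempotent, it is a left identity of $\cT$. By Lemma~\ref{lem:alg},
\[
C^\sharp\subseteq C^N\qquad\text{and}\qquad C^\sharp\subseteq C^{N+1}=C .
\]
Write $\cA=\{C_1,\dots,C_r\}$, and put $E=C_1^N$ and $P=C_1^\sharp\cdots C_r^\sharp E\in\cT$. Apply the second inclusion to the $i$th factor of $P$, and the first inclusion to the other factors $C_j^\sharp$. We obtain $P\subseteq C_iE$ for every $i$. Hence for all $Y\in P$ and $D\in\cA$ we can fix sets
\[
X(Y,D)\in D,\qquad W(Y,D)\in E,\qquad\text{with}\quad X(Y,D)\,W(Y,D)\subseteq Y .
\]

These sets let any word over $\cA$ imitate a word over $\{P\}$. Let $D_0,D_1,\ldots$ be the letters of $w$, and let $Y_0,Y_1,\ldots\in P$ be chosen by an operator for the alphabet $\{P\}$. Write $X_i=X(Y_i,D_i)$ and $W_i=W(Y_i,D_i)$. Choose
\[
X_0\ \text{ at position }0,\qquad W_{i-1}X_i\ \text{ at position }i\ge1 .
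\]
This is legal, since $W_{i-1}X_i\in ED_i=D_i$. It is first-order, since the choice at $i$ depends only on $Y_{i-1},D_{i-1},Y_i,D_i$.

If $w$ has length $\om$, the outcome is $(X_0W_0)(X_1W_1)\cdots\subseteq Y_0Y_1\cdots$. By Lemma~\ref{lem:one}, the set of all $\om$-words therefore secures $P^\om\in\Lim(\cA)$.

A word of length one receives its letter as its value. Let $w$ have finite length $n+1\ge2$ and last letter $D$. Let $H\in\cT$ be the value that Lemma~\ref{lem:one} gives to the word of length $n$ over $\{P\}$. The pair $(H,D)$ is definable, and we give $w$ the value $HD\in\cT$. Each $Z\in HD$ contains some $Z_1Z_2$ with $Z_1\in H$ and $Z_2\in D$. Take $Y_0,\dots,Y_{n-1}$ from the operator for $Z_1$, and choose as above on the first $n$ positions. On the last position choose $W_{n-1}Z_2\in ED=D$. The outcome is contained in $Y_0\cdots Y_{n-1}Z_2\subseteq Z$.
\end{proof}

\begin{prop}\label{prop:sol}
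Every nonempty set $\cA$ of game types is solvable.
\end{prop}
\begin{proof}
We use induction on the pair $(|\Cl(\cA)|,|\cA|)$, ordered lexicographically. Let $\cT=\Cl(\cA)$. By Lemmas~\ref{lem:one} and~\ref{lem:perm}, we may assume that $|\cA|\ge2$ and that $C\cT\subsetneq\cT$ for some $C\in\cA$. Three alphabets are then known to be solvable.
\begin{enumerate}
\item The alphabet $\{C\}$, by Lemma~\ref{lem:one}. By Lemma~\ref{lem:alg}, its values on finite words lie in $\{C\}\cup C\cT$.
\item The alphabet $\cB=\cA\setminus\{C\}$, since $\Cl(\cB)\subseteq\cT$ and $|\cB|<|\cA|$.
\item The alphabet $C\cT$. This set is closed under product. It is closed under $\sharp$ because $D^\sharp=DD^\sharp$. So it is its own closure, and it is smaller than $\cT$.
\end{enumerate}

Call a finite word a \emph{block} if it is a nonempty run of the letter $C$ followed by a nonempty word over $\cB$. By (1), (2) and Lemma~\ref{lem:add}, the blocks have a solution with values in $(\{C\}\cup C\cT)\cT\subseteq C\cT$.

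Let $w$ have length at most $\om$. Cut it before each occurrence of $C$ that is not immediately preceded by $C$. This yields a possibly empty prefix $w_1$ over $\cB$, followed by a possibly empty sequence of segments that begin with $C$. Let $w_3$ be the last segment, if there is one, and let $w_2$ be the concatenation of the other segments. All segments in $w_2$ are blocks. The cuts are FO definable, and so are the cases describing which of $w_1,w_2,w_3$ are empty or infinite.

The part $w_1$ is handled by (2). The part $w_2$ is handled by (3) and Lemma~\ref{lem:subst}. The part $w_3$ is a run of $C$, possibly followed by a word over $\cB$, so it is handled by (1), (2) and Lemma~\ref{lem:add}. In each case, finite parts get values in $\cT$ and infinite parts get values in $\Lim(\cA)$. Only the last nonempty part can be infinite, and $\cT\cdot\Lim(\cA)\subseteq\Lim(\cA)$. So Lemma~\ref{lem:add} completes the proof.
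\end{proof}

\section{Witnesses}\label{sec:wit}

We return to words over $A$ and fix $k$. A \emph{$k$-rule} is a map $g:M_k\times A\times M_k\to B$. It defines an operator $f_g$, which outputs $g(m,a,m')$ at a position that carries $a$, is preceded by a word of class $m$, and is followed by a word of class $m'$. By Fact~\ref{fact:fo}, every FO operator given by formulas of depth at most $k$ has this form. For a set $U$ of words, put
\[
\out_g(U)=\{\tp(w\otimes f_g(w)):w\in U\}.
\]

\begin{definition}[Witness]
A \emph{$k$-witness} for a game type $C$ is a nonempty set $U$ of pairwise $\equiv_k$-equivalent words such that $\out_g(U)\in C$ for every $k$-rule $g$.
\end{definition}

\begin{lem}\label{lem:wit}
The set $\{a\}$ is a $k$-witness for $C_a$. Let $U$ and $V$ be $k$-witnesses for $C$ and $D$, and let $L\ge2^k$ be a multiple of $N$. Then
\[
UV,\qquad \bigcup_{j\ge N}U^{2L+j},\qquad U^\om
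\]
are $k$-witnesses for $CD$, $C^\sharp$ and $C^\om$, respectively.
\end{lem}
\begin{proof}
The claim for a letter is immediate. By Fact~\ref{fact:fo}, each of the three displayed sets lies in one $\equiv_k$-class.

For a rule $g$ and $l,r\in M_k$, let $g[l,r]$ be the rule $(x,a,y)\mapsto g(lx,a,yr)$. If a factor of a word has context $(l,r)$, then $f_g$ acts on that factor as $f_{g[l,r]}$ does. Let $m$ and $m'$ be the classes of $U$ and $V$, and write $X(l,r)=\out_{g[l,r]}(U)$. Each such set belongs to $C$. For the product,
\[
\out_g(UV)=X(1,m')\cdot\out_{g[m,1]}(V)\in CD .
\]
Since $m^i=m^L$ for all $i\ge L$,
\[
\out_g(U^{2L+j})=\Big(\prod_{i<L}X(m^i,m^L)\Big)\,X(m^L,m^L)^j\,\Big(\prod_{i<L}X(m^L,m^{L-1-i})\Big).
\]
The two outer factors do not depend on $j$, and they belong to $C^L=C^N$. The union over $j\ge N$ is therefore a member of $C^\sharp$. Likewise,
\[
\out_g(U^\om)=\Big(\prod_{i<L}X(m^i,m^\om)\Big)\,X(m^L,m^\om)^\om\in C^\om .\qedhere
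\]
\end{proof}

\section{Decidability}\label{sec:dec}

Put $\cA_0=\{C_a:a\in A\}$ and $\cA_{j+1}=\Lim(\cA_j)$. If $\cK$ is the class of finite words, let $\cT_\cK=\Cl(\cA_0)$. If $\cK$ is the class of words of length $\alpha=\om^{j_1}+\dots+\om^{j_r}$, where $j_1\ge\dots\ge j_r$ are natural numbers, let
\[
\cT_\cK=\{D_1\cdots D_r: D_i\in\cA_{j_i}\text{ for all }i\}.
\]

\begin{thm}[Characterization]\label{th:char}
The specification $\vp$ has an explicit FO uniformizer over $\cK$ iff $F\in D$ for every $D\in\cT_\cK$.
\end{thm}
\begin{proof}
Assume that $f_g$ is a uniformizer, where $g$ is a $k$-rule. We claim that each member of $\cA_j$ has a $k$-witness whose words have length $\om^j$. This is clear for $j=0$. If it holds for $j$, then by Lemma~\ref{lem:wit} each member of $\Cl(\cA_j)$ has a witness whose lengths are nonzero finite multiples of $\om^j$. By the same lemma, the claim follows for $j+1$.

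Consequently each $D\in\cT_\cK$ has a $k$-witness $U\subseteq\cK$. We have $\out_g(U)\in D$ and $\out_g(U)\subseteq F$. Hence $F\in D$.

For the converse, we first show that the words over $\cA_0$ in $\cK$ have a solution $\tau$ with values in $\cT_\cK$. For finite words this is Proposition~\ref{prop:sol}. For ordinals we show, by induction on $j$, that the words of length $\om^j$ have a solution with values in $\cA_j$. For $j=0$, take the letter as the value. A word of length $\om^{j+1}$ consists of $\om$ blocks of length $\om^j$. Their first positions are the multiples of $\om^j$, which are FO definable. Apply Lemma~\ref{lem:subst}, using Proposition~\ref{prop:sol} for the alphabet $\cA_j$. Finally, every ordinal below $\om^\om$ is FO definable as a position, so Lemma~\ref{lem:add} gives $\tau$ for the length $\alpha$.

Now assume that $F\in D$ for all $D\in\cT_\cK$. For each value $D$ of $\tau$, take the choice operator for the set $F\in D$. Combining these by cases, we get one choice operator $\sigma$ whose outcome is contained in $F$ on all words in $\cK$.

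Given an input $w$, replace each letter $a$ by $C_a$ and apply $\sigma$. At a position carrying $a$, it chooses a set $X\in C_a$. Output the first $b\in B$ with $\tp(a,b)\in X$. This is an FO operator $f$. The type of $w\otimes f(w)$ belongs to the outcome of $\sigma$, and hence to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
There are at most $2^{2^{|S|}}$ game types, and the operations on them are computable. So we can compute $\cT_\cK$ and test the condition of Theorem~\ref{th:char}. The constructions of Sections~\ref{sec:add} and~\ref{sec:sol} are effective, and they produce the uniformizer when the test succeeds.
\end{proof}

For fixed $\cK$, the test takes time doubly exponential in $|S|$, once $S$ is given by its tables. As an illustration, consider ``$y$ is a prefix of $0101\cdots$'' over $A=\{a\}$. Each $X\in C_a$ contains the type of the output $0$ or of the output $1$. So each member of $C_a^\sharp$ contains the type of a word whose output has a factor $00$ or $11$. Thus $F\notin C_a^\sharp$.

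\section{Undecidability for Implicit Uniformizers}\label{sec:undec}

An implicit uniformizer can read the output, and the output may count modulo $2$ on some parts of the input and not on others. The uniformizer must also accept exactly one output for each input. Together, these features express an exact cover problem.

A \emph{pattern} is a finite word over $\{0,1,*\}$. It \emph{matches} a bit string of the same length if the two agree wherever the pattern is not $*$. For a set $P$ of patterns, let $[P]$ be the set of strings matched by its members. An \emph{exact cover} of $P$ is a subset $Q\subseteq P$ such that each string in $[P]$ is matched by exactly one member of $Q$.

\begin{lem}\label{lem:enc}
From regular sets of patterns $P_0\subseteq P$ we can compute an FO specification $\vp$ over finite words such that:
\begin{description}
\item[A:] If $\vp$ has an implicit FO uniformizer, then $P$ has an exact cover.
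\item[B:] If $P$ has an exact cover of the form $(P_0\setminus Z_1)\cup Z_2$, where $Z_1$ and $Z_2$ are FO definable, then $\vp$ has an implicit FO uniformizer.
\end{description}
The same holds over $\om$.
\end{lem}
\begin{proof}
Fix one deterministic automaton that recognizes both $P$ and $P_0$, with two sets of final states. Let $A=\{a,\#\}$. The input $w=a^{n_1}\#\cdots a^{n_\ell}\#$ represents the bit string $(n_i\bmod 2)_{i\le\ell}$. For a pattern $p=p_1\cdots p_\ell$ that matches this string, define the output $y(w,p)$ as follows.
\begin{itemize}
\item On the factor $a^{n_i}$, it is $*^{n_i}$ if $p_i=*$. Otherwise it is the prefix of length $n_i$ of $1010\cdots$.
\item On the $i$th $\#$, it is $(p_i,q_i)$, where $q_i$ is the state reached on $p_1\cdots p_i$.
\end{itemize}
For a set $Q$ of patterns, let $R(Q)$ be the set of all these words $w\otimes y(w,p)$ with $p\in Q$. The output determines $p$, so $R$ preserves unions and differences.

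The image under $R$ of the set of all patterns is FO definable. Indeed, the conditions above relate only adjacent positions and consecutive occurrences of $\#$. In particular, when $p_i\ne*$, matching means that $p_i=1$ iff the $i$th $\#$ is immediately preceded by the output $1$. Reading the last state shows that $R(P)$ and $R(P_0)$ are FO definable. Relativizing to the occurrences of $\#$ shows that $R(Z)$ is FO definable whenever $Z$ is. Let $\vp$ define $R(P)$.

(B) If $Q$ is the given exact cover, then $R(Q)$ is FO definable. It contains exactly one output for each input in the domain of $\vp$.

(A) Let $\psi$ be a uniformizer of depth $k\ge1$. For a bit string $x$, let $w_x$ be the input with $n_i=2^k+x_i$, which represents $x$. Suppose that $p$ matches both $x$ and $x'$. Then $w_x\otimes y(w_x,p)$ and $w_{x'}\otimes y(w_{x'},p)$ differ only in the lengths of some runs of the letter $(a,*)$, and these lengths are $2^k$ or $2^k+1$. By Fact~\ref{fact:fo}, both words satisfy $\psi$ or neither does.

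Let $Q$ be the set of $p\in P$ for which these words satisfy $\psi$. For $x\in[P]$, the outputs that $\vp$ allows on $w_x$ correspond bijectively to the patterns in $P$ that match $x$. Exactly one of them satisfies $\psi$. So $Q$ is an exact cover.

Over $\om$, append $(\$,\$)^\om$ to all the words, where $\$$ is a new letter. The proof is unchanged.
\end{proof}

We now encode computations as paths in hypercubes. As in Bennett's reversible simulation \cite{Ben}, a record of the history makes each step invertible. Reversible machines were used for a related purpose, in the study of regular colourings of automatic graphs, in \cite{BFM}.

We use deterministic two-counter machines \cite{Min} with instructions $1,\dots,m$. An instruction $t$ has a source state, a target state, a test saying which counters are zero, and an update $d_t\in\{(\pm1,0),(0,\pm1)\}$. It never decrements a counter that it tests to be zero. An instruction that changes no counter can be simulated by an increment and a decrement, so this form is no restriction. The initial state is distinct from two halting states, \emph{accept} and \emph{reject}. The machines that accept from $(0,0)$ and those that reject from $(0,0)$ form a recursively inseparable pair, since the same is true of Turing machines \cite{Rog}.

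\begin{lem}\label{lem:mach}
From a machine we can compute regular sets of patterns $P_0\subseteq P$ such that:
\begin{description}
\item[A:] If the machine rejects, then $P$ has no exact cover.
\item[B:] If the machine accepts, then $P$ has an exact cover $(P_0\setminus Z_1)\cup Z_2$ with $Z_1,Z_2$ FO definable.
\end{description}
\end{lem}
\begin{proof}
\emph{The graph.} A vertex is a pair $(h,c)$, where $h=t_1\cdots t_\ell$ is any finite, possibly empty, sequence of instructions and $c=(c_1,c_2)\in\mathbb N^2$. Its \emph{state} is the target of $t_\ell$, or the initial state if $\ell=0$. Its \emph{code} is the set
\[
\{3(t_1+\dots+t_i):1\le i\le\ell\}\ \cup\ \{3i+1:i<c_1\}\ \cup\ \{3i+2:i<c_2\}.
\]
The code determines the vertex. A vertex is \emph{even} or \emph{odd} according to the size $\ell+c_1+c_2$ of its code. The \emph{origin} is the vertex with empty code.

Let $(h,c)$ be even, and let the instruction $t$ be enabled in its state with counters $c$. We join $(h,c)$ to $(ht,c)$ by a \emph{white} edge, and $(ht,c)$ to $(ht,c+d_t)$ by a \emph{black} edge. The codes of the two ends of an edge differ in exactly one element.

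Each vertex meets at most one edge of each colour. For a white edge, the even end determines $t$ because the machine is deterministic, and the odd end records $h$, $t$ and $c$. For a black edge, both ends record $t$, and the parity tells us whether to add or subtract $d_t$.

\emph{The patterns.} For $n\ge1$, let $\Gamma_n$ be the subgraph induced by the vertices with codes contained in $\{0,\dots,n-1\}$. Identify such a vertex with the characteristic string of its code, of length $n$. Identify an edge with the pattern, containing a single $*$, that matches its two ends. Call a vertex \emph{rejecting} if it is even and its state is \emph{reject}. Call a vertex of $\Gamma_n$ \emph{free} if it meets at most one edge of $\Gamma_n$, and is neither the origin nor rejecting. Taking the union over all $n$, let
\begin{itemize}
\item $P$ consist of the edges and the free vertices of $\Gamma_n$;
\item $P_0$ consist of the black edges of $\Gamma_n$, and the free vertices that meet no black edge of $\Gamma_n$.
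\end{itemize}
MSO formulas over $(\{0,\dots,n-1\},<)$, independent of $n$, can say that a set is a code and can find its parity, its last two instructions and its zero counters. So they can define the edges of each colour. Hence $P$ and $P_0$ are effectively regular.

We claim that $P_0$ matches each vertex of $\Gamma_n$ that lies in $[P]$ exactly once, except the origin, which it does not match. A vertex on a black edge is matched by that edge alone. A vertex on no black edge meets at most one edge. So it is free, and matches itself, unless it is the origin or rejecting. A rejecting vertex meets no white edge, so if it meets no black edge either, it is not in $[P]$. Finally, the origin is not free and meets no black edge. This proves the claim.

Suppose that the machine halts after $T\ge1$ steps. The component of the origin in the full graph is then a path $v_0,v_1,\dots,v_{2T}$. Its edges are alternately white and black, starting with white, and $v_{2i}$ records the run after $i$ steps. The component of the origin in $\Gamma_n$ is an initial part $v_0,\dots,v_{\ell(n)}$ of this path. For some $n_0$, it is the whole path whenever $n\ge n_0$.

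(A) If the machine rejects, take $n=n_0$. All $2T+1$ vertices of the path lie in $[P]$, and none is free. An exact cover would partition them into pairs, which is impossible.

(B) If the machine accepts, let $Z_1$ consist of the vertices and edges of the component of the origin in $\Gamma_n$, for all $n$. Let $Z_2$ consist of the white edges of these components, together with $v_{\ell(n)}$ whenever $\ell(n)$ is even and positive. Such a vertex is free, because the run does not reject. So $Z_2\subseteq P$.

If $\ell(n)>0$, then $Z_2$ matches each vertex of the component exactly once. If $\ell(n)=0$, the origin of $\Gamma_n$ is not in $[P]$. With the claim, this shows that $(P_0\setminus Z_1)\cup Z_2$ is an exact cover. For $n\ge n_0$, the patterns of length $n$ in $Z_1$ and $Z_2$ are those of length $n_0$, padded with zeros. Thus both sets are finite unions of singletons and of sets obtained by padding one pattern with any number of zeros. These are FO definable.
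\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undec}]
Lemmas~\ref{lem:mach} and~\ref{lem:enc} compute an FO specification from a machine. It has an implicit FO uniformizer if the machine accepts, and it has none if the machine rejects. A decision procedure would therefore separate a recursively inseparable pair.
\end{proof}

Whether a given sentence is an implicit uniformizer is decidable, and there are only finitely many sentences of each quantifier depth up to equivalence. So Theorem~\ref{th:undec} also shows that the least depth of an implicit uniformizer has no computable bound in terms of the specification.

\section{Conclusion and Open Problems}\label{sec:concl}

We studied first-order uniformization under its two natural definitions. For explicit uniformizers, a finite closure computation on game types decides existence over finite words and over all ordinals $<\om^\om$. For implicit uniformizers, existence is undecidable over finite words and over $\om$.

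Our decision procedure does not cover countable ordinals $\ge\om^\om$. There an FO operator must also treat all limit positions of large rank alike, and we expect that further operations on game types are needed. We have not determined the exact complexity of the explicit problem. Finally, the implicit problem is decidable for two-variable logic \cite{LMS24} and undecidable for FO. It would be interesting to locate the boundary among the fragments in between.

\end{document}
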